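\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{\Large\bf The De Giorgi--Nash theorem and Campanato spaces\\ for quantum Markov semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a Lie group of polynomial growth act on a semifinite von Neumann algebra $\M$ by trace-preserving automorphisms $\sigma_h$. We prove that every symmetric quantum Markov semigroup $(T_t)_{t\ge0}$ which is uniformly elliptic with respect to this action satisfies
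$$\|\sigma_hT_tf-T_tf\|_\infty\le C\big(|h|/\sqrt t\,\big)^{\alpha_0}\|f\|_\infty ,$$
where $C$ and $\alpha_0>0$ depend only on the group and on the ellipticity constant. For $\M=L^\infty(\mathbb R^d)$ this is Nash's theorem. It applies to Lindblad generators with bounded measurable coefficients on quantum tori and quantum Euclidean spaces, uniformly in the deformation parameter, and on matrix algebras, uniformly in the size. We deduce that for $0<\alpha<\alpha_0$ the column, row and little Campanato spaces of the semigroup, and those of its Poisson semigroup, all coincide with the H\"older class defined by differences. No curvature condition is needed.
\end{abstract}

\section{Introduction}

Campanato \cite{Ca} introduced his spaces in order to read H\"older continuity from integral averages, and their main use has been the regularity theory of elliptic and parabolic equations. The central result of that theory is due to De Giorgi \cite{DG} and Nash \cite{Na}. Let $a(x)$ be a measurable field of real symmetric matrices on $\mathbb R^d$ with $I\le a\le(1+K)I$, and let $T_t=e^{t\operatorname{div}(a\nabla)}$. Then
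\begin{equation}\label{nash}
|T_tf(x+h)-T_tf(x)|\le C\big(|h|/\sqrt t\,\big)^{\alpha_0}\|f\|_\infty ,
\end{equation}
with $C$ and $\alpha_0>0$ depending only on $d$ and $K$. See \cite{Mo,FS} for other proofs and \cite{SS} for Lie groups. This estimate is the reason why the Campanato spaces built from $(T_t)$ do not depend on $a$ for small exponents.

On von Neumann algebras, H\"older and Campanato spaces defined by Markov semigroups were introduced by Gonz\'alez-P\'erez \cite{GP} and by Hong and Jing \cite{HJ}, following the BMO theory of \cite{JM}. For a Markov semigroup $\mathcal S=(S_t)_{t\ge0}$ and $0<\beta<1$, the Lipschitz, column Campanato and little column Campanato seminorms are
\begin{align*}
\|f\|_{\dot\Lambda_\beta(\mathcal S)}&=\sup_{t>0}t^{1-\beta}\|\partial_tS_tf\|_\infty,\\
\|f\|_{\dot{\mathcal L}^c_\beta(\mathcal S)}&=\sup_{t>0}t^{-\beta}\big\|S_t|f-S_tf|^2\big\|_\infty^{1/2},\\
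\|f\|_{\dot\ell^c_\beta(\mathcal S)}&=\sup_{t>0}t^{-\beta}\big\|S_t|f|^2-|S_tf|^2\big\|_\infty^{1/2}.
\end{align*}
The row seminorms are obtained by replacing $f$ with $f^*$. The first two seminorms are equivalent for Poisson semigroups \cite{HJ}, and for all Markov semigroups that are analytic on the algebra \cite{HJL}. In \cite{HJ} the little spaces of the Poisson semigroup are identified under the Bakry--\'Emery condition $\Gamma^2\ge0$, and the spaces of a semigroup are compared with those of its Poisson semigroup, in one direction, under quasi-monotonicity.

These results compare one semigroup quantity with another. They do not say whether a Campanato condition implies H\"older continuity in the sense of differences, as studied on quantum tori in \cite{We,XXY}, when the generator has rough coefficients. This needs a noncommutative form of \eqref{nash}. The condition $\Gamma^2\ge0$ is of no help, since it forces Lipschitz bounds that already fail on $\mathbb R^2$ \cite{Me}. The pseudodifferential approach to elliptic regularity in \cite{GJP} requires smooth symbols. We are not aware of an earlier noncommutative version of \eqref{nash}, and the purpose of this paper is to prove one.

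Let $\M$ be a von Neumann algebra with a normal semifinite faithful trace $\tau$. Let $G$ be a connected Lie group of polynomial volume growth, for instance $\mathbb R^d$ or a compact group. Fix left invariant vector fields $X_1,\dots,X_n$ generating its Lie algebra, and let $|h|$ be the Carnot--Carath\'eodory distance from $h$ to the identity. Let $\sigma$ be a weak-$*$ continuous trace-preserving action of $G$ on $\M$, and let $\partial_j$ be the generator of $s\mapsto\sigma_{\exp(sX_j)}$ on $L^2(\M)$. Put
$$H^1=\bigcap_j\operatorname{dom}\partial_j,\qquad \A=H^1\cap\M,\qquad \E_0(x)=\sum_j\|\partial_jx\|_2^2 ,$$
and, for $f\in\M$ and $0<\alpha\le1$,
$$[f]_\alpha=\sup_{|h|>0}|h|^{-\alpha}\|\sigma_hf-f\|_\infty,\qquad \Lip(f)=[f]_1 .$$

\begin{definition}\label{def}
A symmetric quantum Markov semigroup $\mathcal T=(T_t)_{t\ge0}$ on $\M$ is \emph{uniformly elliptic} with constant $K$ if its Dirichlet form $\E$ has domain $H^1$ and there is a symmetric derivation $\delta$ on $\A$ (see Section 2.2) such that
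\begin{gather}
\E(x)=\E_0(x)+\|\delta x\|^2,\label{lower}\\
\|\delta x\|^2\le K\,\E_0(x),\qquad \|\delta(g)y\|^2\le K\Lip(g)^2\|y\|_2^2\label{upper}
\end{gather}
for all $x\in\A$, $g=g^*\in\A$ and $y\in L^2(\M)\cap\M$.
\end{definition}

For $\operatorname{div}(a\nabla)$ one takes $\delta=(a-I)^{1/2}\nabla$. Then \eqref{lower} expresses $a\ge I$ and \eqref{upper} expresses $a\le(1+K)I$. Section 6 gives noncommutative examples. No smoothness of $\delta$ is assumed, and $\delta$ need not be compatible with $\sigma$ in any other way.

\begin{theorem}\label{main}
Let $\mathcal T$ be uniformly elliptic with constant $K$. There are $C<\infty$ and $\alpha_0\in(0,\frac12)$, depending only on $K$, $n$ and the doubling constant of $G$, such that for all $f\in\M$, $t>0$ and $h\in G$,
\begin{itemize}
\item[\rm(i)] $\|\sigma_hT_tf-T_tf\|_\infty\le C\big(|h|/\sqrt t\,\big)^{\alpha_0}\|f\|_\infty$;
\item[\rm(ii)] $\|T_tf-f\|_\infty\le C\sqrt t\,\Lip(f)$;
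\item[\rm(iii)] $\|t\,\partial_tT_tf\|_\infty\le C\|f\|_\infty$.
\end{itemize}
\end{theorem}

Part (i) is the noncommutative De Giorgi--Nash theorem. Part (ii) corresponds to Nash's moment bound, and (iii) says that $\mathcal T$ is analytic on $\M$. The constants do not depend on the algebra or on the action. The theorem yields the following form of Campanato's characterization of H\"older continuity.

\begin{theorem}\label{camp}
Let $\mathcal T$ be uniformly elliptic, let $\mathcal P$ be its subordinated Poisson semigroup and let $0<\alpha<\alpha_0$. Let $(\mathcal S,\beta)$ be either $(\mathcal T,\frac\alpha2)$ or $(\mathcal P,\alpha)$. Then for $f\in\M$,
$$[f]_\alpha\simeq_\alpha\|f\|_{\dot\Lambda_\beta(\mathcal S)}\simeq_\alpha\|f\|_{\dot{\mathcal L}^c_\beta(\mathcal S)}\simeq_\alpha\|f\|_{\dot\ell^c_\beta(\mathcal S)} .$$
The same holds for the row seminorms.
\end{theorem}

Thus in this range all the spaces of \cite{HJ} are one Banach algebra, which does not depend on the coefficients. Neither $\Gamma^2\ge0$ nor quasi-monotonicity is used. For quantum tori we also obtain H\"older continuity of solutions of elliptic equations with $L^p$ data, $p>d/2$ (Corollary \ref{ell}).

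The outline of the proof comes from the classical theory. We couple entropy with a moment bound as Nash did \cite{Na}, use an energy estimate of Moser's logarithmic type \cite{Mo}, and choose one level out of many as De Giorgi did \cite{DG}. Entropy increments were also used to bound differences of heat kernels in \cite{BDKY}. The calculus of derivations and logarithmic means is that of \cite{CS,CM}.

Two difficulties are specific to the noncommutative case. First, there are no points, balls or heat kernels. We replace the ball around a state by an exponentially weighted average of its orbit, whose logarithm is Lipschitz by operator monotonicity. Second, De Giorgi's argument rests on the fact that a function of finite energy cannot jump between $0$ and $1$. This has no direct analogue for operators, because a projection can rotate smoothly. What excludes such rotations is the factor $v^{-1/2}$ in the energy estimate \eqref{cacc} below.

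\begin{remark}
The exponent $\alpha_0$ must tend to $0$ as $K\to\infty$, already on $\mathbb R^2$ \cite{Me}. The Markov property is also essential. Operators $-\sum\partial_i(a_{ij}\partial_j\,\cdot)$ with $a_{ij}\in\M$ multiplying on one side include elliptic systems, whose solutions can be discontinuous \cite{DG2}. We do not prove a Harnack inequality, and we do not know whether \eqref{lower} can be weakened to the inequality $\E\ge\E_0$ between forms.
\end{remark}

Section 2 collects the tools. Section 3 proves parts (ii) and (iii) of Theorem \ref{main}, Section 4 proves part (i), and Section 5 proves Theorem \ref{camp}. Throughout, $C$ denotes a constant depending only on $K$, $n$ and the doubling constant of $G$. We write $\lesssim_\alpha$ and $\simeq_\alpha$ when the constant may also depend on $\alpha$.

\section{Preliminary}

We write $L^p=L^p(\M)$ and refer to \cite{PX} for these spaces. A \emph{density} is a positive element of $L^1\cap\M$ with trace one. The norm of $x\in\M$ is at most twice the supremum of $|\tau(\rho x)|$ over all densities $\rho$, and equals this supremum if $x=x^*$.

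\subsection{Averages along the action}

We use the following standard facts \cite{VSC}. The group $G$ is unimodular, and the measure $V(r)$ of a ball of radius $r$ satisfies $V(2r)\le C_0V(r)$ for all $r>0$. We put $\nu=\log_2C_0$. Every $h\in G$ is joined to the identity by a path $\gamma:[0,|h|]\to G$ with $\gamma'=\sum_ja_jX_j(\gamma)$ and $\sum_ja_j^2\le1$. For $x\in H^1$,
\begin{equation}\label{path}
\sigma_hx-x=\int_0^{|h|}\sigma_{\gamma(s)}\Big(\sum_ja_j(s)\partial_jx\Big)ds,\qquad \|\sigma_hx-x\|_2\le|h|\,\E_0(x)^{1/2}.
\end{equation}
Conversely, $x\in L^2$ belongs to $H^1$ if $\|\sigma_hx-x\|_2=O(|h|)$. Hence $\A$ is a $*$-algebra, and $\|\partial_jg\|_\infty\le\Lip(g)$ for $g\in\A$.

For $r>0$ let $k_r$ be the probability density on $G$ proportional to $e^{-|h|/r}$, and put
$$W_rx=\int_Gk_r(h)\,\sigma_hx\,dh .$$
The map $W_r$ is unital, completely positive and symmetric with respect to $\tau$. By doubling, $\int e^{-|h|/r}dh$ is comparable with $V(r)$, and
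\begin{equation}\label{mom}
\int_G(1+|h|/r)^2e^{|h|/2r}k_r(h)\,dh\le C .
\end{equation}

\begin{lemma}\label{avg}
Let $0<r\le R$, $h\in G$ and $z\in(L^1+\M)_+$.
\begin{itemize}
\item[\rm(i)] Both $\sigma_hW_rz$ and $W_r\sigma_hz$ are at most $e^{|h|/r}W_rz$, and $W_rz\le C(R/r)^\nu W_Rz$.
\item[\rm(ii)] $\|\sigma_hW_rx-W_rx\|_p\le(e^{|h|/r}-1)\|x\|_p$ for $1\le p\le\infty$. Moreover $\Lip(W_rx)\le2\|x\|_\infty/r$ and $\|W_rx-x\|_\infty\le Cr\Lip(x)$.
\item[\rm(iii)] The element $q=W_rz\,(1+W_rz)^{-1}$ satisfies $\Lip(q)\le2/r$.
\item[\rm(iv)] Every $g=g^*\in\M$ is the weak-$*$ limit of a bounded net of self-adjoint $g_i\in\A$ with $\limsup\Lip(g_i)\le\Lip(g)$.
\end{itemize}
\end{lemma}

\begin{proof}
A left or right translation by $h$ changes $k_r$ by a factor between $e^{-|h|/r}$ and $e^{|h|/r}$, and $k_r\le C(R/r)^\nu k_R$. Together with \eqref{mom} this gives (i) and (ii).

The function $s/(1+s)$ is operator monotone and concave, so (i) gives $e^{-|h|/r}q\le\sigma_hq\le e^{|h|/r}q$. Since $0\le q\le1$, (iii) follows.

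For (iv) we may assume $\Lip(g)<\infty$. Apply (iii) to $z=mp$, where $p$ is a projection of finite trace. Then $q\in\A$, and as $m\to\infty$ it increases to the support of $W_rp$, which dominates $p$. We obtain a net $q_i\in\A$ with $0\le q_i\le1$, $q_i\to1$ strongly and $\Lip(q_i)\to0$. Take $g_i=q_igq_i$.
\end{proof}

\subsection{Markov semigroups and Fisher information}

A symmetric quantum Markov semigroup is a weak-$*$ continuous semigroup $T_t=e^{-tA}$ of normal unital completely positive maps on $\M$ which are symmetric with respect to $\tau$. Its Dirichlet form is $\E(x,y)=\langle A^{1/2}x,A^{1/2}y\rangle$ on $L^2$; see \cite{DL}. Inner products are antilinear in the first variable. The Poisson semigroup is
\begin{equation}\label{sub}
P_t=\int_0^\infty\phi_t(s)T_s\,ds,\qquad \phi_t(s)=\frac{t\,e^{-t^2/4s}}{2\sqrt\pi\,s^{3/2}} .
\end{equation}

Let $\mathcal H$ be a Hilbert space with commuting unital left and right $*$-actions of $\M$, and with an antilinear isometric involution $J$ such that $J(x\xi y)=y^*(J\xi)x^*$. A \emph{symmetric derivation} is a linear map $\delta:\A\to\mathcal H$ with $\delta(xy)=\delta(x)y+x\delta(y)$ and $\delta(x^*)=J\delta(x)$.

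From now on $\mathcal T$ is uniformly elliptic. We put
$$D=(\partial_1,\dots,\partial_n,\delta):\A\to(L^2)^n\oplus\mathcal H .$$
This is a symmetric derivation with $\E(x,y)=\langle Dx,Dy\rangle$. We extend $D$ and $\E$ to $\A+\mathbb C1$ by $D1=0$. For self-adjoint $g\in\A$ and $y\in L^2\cap\M$, the involution and \eqref{upper} give
\begin{equation}\label{gam}
\|y^*Dg\|=\|(Dg)y\|\le C\Lip(g)\|y\|_2 .
\end{equation}

Let $x=x^*\in\A$ and let $F$ be a $C^1$ function with $F(0)=0$. Since Lipschitz functions are Lipschitz for the $L^2$-norm, $F(x)\in\A$. Moreover $DF(x)=F^{[1]}(\mathsf L_x,\mathsf R_x)Dx$, where $F^{[1]}$ is the divided difference and $\mathsf L_x,\mathsf R_x$ are the left and right actions of $x$. This holds for polynomials by the Leibniz rule, and in general by $C^1$ approximation and \eqref{upper}.

For $\kappa>0$ and $x\in\A_+$ put
$$\ell(x)=\log(1+x/\kappa),\qquad \mathfrak m_x=\mathf{m}(\kappa+\mathsf L_x,\kappa+\mathsf R_x),\qquad \mathfrak m(a,b)=\frac{a-b}{\log a-\log b}.$$
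Then $D\ell(x)=\mathfrak m_x^{-1}Dx$. The regularized Fisher information is
$$I_\kappa(x)=\E(x,\ell(x))=\langle Dx,\mathfrak m_x^{-1}Dx\rangle .$$
It increases as $\kappa\downarrow0$ to a limit $I(x)\in[0,\infty]$. For $0<\varepsilon\le1$ we have $\mathfrak m(a,b)\le\varepsilon a+e^{1/\varepsilon}b$, as one sees by treating $a\ge e^{1/\varepsilon}b$ and $a<e^{1/\varepsilon}b$ separately. By the Cauchy--Schwarz inequality, every vector $\xi$ satisfies
\begin{equation}\label{cs}
|\langle Dx,\xi\rangle|^2\le I_\kappa(x)\Big(\varepsilon\|x^{1/2}\xi\|^2+e^{1/\varepsilon}\|\xi x^{1/2}\|^2+2e^{1/\varepsilon}\kappa\|\xi\|^2\Big).
\end{equation}
For self-adjoint $g\in\A$ put $N_\kappa(g)=\big(\Lip(g)^2+\kappa\E_0(g)\big)^{1/2}$. No constant below depends on $\kappa$.

\begin{lemma}\label{fisher}
Let $x\in\A$ be a density, $g=g^*\in\A$, $h\in G$ and $r>0$. Then
\begin{itemize}
\item[\rm(i)] $|\E(x,g)|\le CI_\kappa(x)^{1/2}N_\kappa(g)$;
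\item[\rm(ii)] $\|\sigma_hx-x\|_1\le C|h|\,I(x)^{1/2}$;
\item[\rm(iii)] $|\tau(g(x-W_rx))|\le Cr^2I_\kappa(x)^{1/2}N_\kappa(g)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is \eqref{cs} with $\varepsilon=1$ and $\xi=Dg$, combined with \eqref{gam} and \eqref{upper}.

Let $y=y^*\in L^2\cap\M$. Use \eqref{path}, and apply \eqref{cs} to the vectors $(a_j(s)\sigma_{\gamma(s)}^{-1}y)_j\oplus0$. This gives
$$|\tau(y(\sigma_hx-x))|\le C|h|\,I_\kappa(x)^{1/2}\big(\|y\|_\infty^2+\kappa\|y\|_2^2\big)^{1/2}.$$
Letting $\kappa\downarrow0$ proves (ii). For (iii) take $y=\sigma_hg-g$, so that the last factor is at most $|h|N_\kappa(g)$. Then use \eqref{mom} and the identity
$$\tau(g(x-W_rx))=\frac12\int_Gk_r(h)\,\tau\big((\sigma_hg-g)(\sigma_hx-x)\big)\,dh ,$$
which holds because $k_r(h)=k_r(h^{-1})$.
\end{proof}

The next lemma shows that $W_rx$ can serve as a cutoff at scale $r$ around $x$.

\begin{lemma}\label{ball}
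Let $x$ be a density and $w=W_rx$. Then $w\in\A$ is a density, $N_\kappa(\ell(w))\le C/r$, and
\begin{equation}\label{cut}
|\E(w,v)|\le\frac Cr\,\|(Dv)w^{1/2}\|\qquad\text{for all }v=v^*\in\A+\mathbb C1 .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{avg}, $w\in\A$ and $e^{-|h|/r}(\kappa+w)\le\sigma_h(\kappa+w)\le e^{|h|/r}(\kappa+w)$. The logarithm is operator monotone, so $\Lip(\ell(w))\le1/r$. Lemma \ref{avg}(ii) also gives $\|\partial_jw\|_1\le1/r$. Since $\mathfrak m_w\ge\kappa$,
$$\kappa\E_0(\ell(w))\le\sum_j\langle\partial_j\ell(w),\mathfrak m_w\partial_j\ell(w)\rangle=\sum_j\tau\big(\partial_j\ell(w)\,\partial_jw\big)\le\frac n{r^2}.$$
Thus $N_\kappa(\ell(w))\le C/r$. Lemma \ref{fisher}(i) with $g=\ell(w)$ now gives $I_\kappa(w)\le C/r^2$. Apply \eqref{cs} with $\xi=Dv$ and let $\kappa\downarrow0$ to get \eqref{cut}.
\end{proof}

\section{Entropy and moment estimates}

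In this section we prove parts (ii) and (iii) of Theorem \ref{main}. Fix $\kappa>0$. For $x\in L^2_+$ put
$$\Phi(x)=\tau(\varphi(x)),\qquad \varphi(s)=(\kappa+s)\log(1+s/\kappa)-s .$$
We have $0\le\varphi(s)\le s^2/2\kappa$, $\varphi'=\ell$ and $0\le\varphi''\le1/\kappa$. Integrating Taylor's inequality against the joint spectral measure $\tau(e_x(da)e_y(db))$ gives Klein's inequality
\begin{equation}\label{klein}
0\le\Phi(y)-\Phi(x)-\tau\big(\ell(x)(y-x)\big)\le\frac1{2\kappa}\|y-x\|_2^2 .
\end{equation}

\begin{lemma}\label{lsi}
If $x\in\A$ is a density, then $\Phi(x)\le\Phi(W_rx)+Cr\,I_\kappa(x)^{1/2}$.
\end{lemma}

\begin{proof}
Let $g=\ell(W_{r/2}x)$. By \eqref{klein}, Lemma \ref{fisher}(iii) and Lemma \ref{ball},
$$\Phi(W_{r/2}x)-\Phi(W_rx)\le\tau\big(g(W_{r/2}x-x)\big)+\tau\big(g(x-W_rx)\big)\le Cr\,I_\kappa(x)^{1/2}.$$
Replace $r$ by $2^{-j}r$ and sum over $j\ge0$, using that $W_sx\to x$ in $L^2$ as $s\to0$.
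\end{proof}

\begin{proposition}\label{ent}
Let $\rho$ be a density and $u_s=T_s\rho$. Then $\int_t^{2t}I(u_s)\,ds\le C$ for every $t>0$. Moreover Theorem \ref{main}{\rm(ii)} holds.
\end{proposition}

\begin{proof}
For $s>0$ the element $u_s$ is a density in $\A$, and $\frac d{ds}\Phi(u_s)=-I_\kappa(u_s)$ by \eqref{klein}. Therefore
$$a:=\sup_{t>0}\int_t^{2t}I_\kappa(u_s)\,ds\le\Phi(\rho)<\infty .$$
Let $g=g^*\in\A$. By Lemma \ref{fisher}(i) and the Cauchy--Schwarz inequality on dyadic intervals,
\begin{equation}\label{wass}
|\tau(g(u_t-\rho))|\le CN_\kappa(g)\int_0^tI_\kappa(u_s)^{1/2}ds\le C\sqrt{at}\,N_\kappa(g).
\end{equation}
We also have $|\tau(g(W_rx-x))|\le Cr\Lip(g)$ for every density $x$.

Fix $t>0$ and put $r=\sqrt t$. We use the last two estimates with $g=\ell(W_r\rho)$ and with $g=\ell(W_ru_s)$. In both cases $N_\kappa(g)\le C/r$ by Lemma \ref{ball}. By \eqref{klein}, for $s\le t$,
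\begin{align*}
\Phi(W_r\rho)-\Phi(u_{2t})&\le\tau\big(\ell(W_r\rho)(W_r\rho-u_{2t})\big)\le C(1+\sqrt a),\\
\Phi(W_ru_s)-\Phi(W_r\rho)&\le\tau\big(\ell(W_ru_s)(W_ru_s-W_r\rho)\big)\le C(1+\sqrt a).
\end{align*}
Since $\Phi(u_t)\le\Phi(u_s)$, Lemma \ref{lsi} gives
$$\int_t^{2t}I_\kappa(u_{s'})\,ds'=\Phi(u_t)-\Phi(u_{2t})\le C(1+\sqrt a)+C\sqrt t\,I_\kappa(u_s)^{1/2}.$$
We can choose $s\in[t/2,t]$ with $I_\kappa(u_s)\le2a/t$. Taking the supremum over $t$, we get $a\le C(1+\sqrt a)$, and hence $a\le C$.

Now let $\kappa\downarrow0$. The first assertion follows by monotone convergence. Estimate \eqref{wass} becomes $|\tau(\rho(T_tg-g))|\le C\sqrt t\Lip(g)$, which is Theorem \ref{main}(ii) for self-adjoint $g\in\A$. Lemma \ref{avg}(iv) and the normality of $T_t$ extend it to self-adjoint $g\in\M$. The general case follows by taking real and imaginary parts.
\end{proof}

For a unital completely positive map $S$ write $\Var_S(f)=S|f|^2-|Sf|^2$.

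\begin{proposition}\label{der}
Theorem \ref{main}{\rm(iii)} holds. Moreover, for $f\in\M$, $t>0$ and $0<\varepsilon\le1$,
\begin{equation}\label{var}
\|t\,\partial_tT_tf\|_\infty^2\le Ce^{1/\varepsilon}\|\Var_{T_t}(f)\|_\infty+C\varepsilon\,\|\Var_{T_{t/2}}(T_{t/2}f^*)\|_\infty .
\end{equation}
\end{proposition}

\begin{proof}
First let $f\in L^2\cap\M$. Let $\rho$ be a density, $u_s=T_s\rho$ and $F_s=T_{t-s}f$. The Leibniz rule gives Meyer's identity
$$\frac d{ds}\tau(u_s|F_s|^2)=2\operatorname{Re}\E(F_s,F_su_s)-\E(u_s,F_s^*F_s)=2\|(DF_s)u_s^{1/2}\|^2 .$$
Hence $2\int_0^{t/2}\|(DF_s)u_s^{1/2}\|^2ds=\tau(\rho\Var_{T_{t/2}}(T_{t/2}f))$. By the Kadison--Schwarz inequality, this is at most $\tau(\rho\Var_{T_t}(f))$. The same identity for $f^*$ computes the integral of $\|u_s^{1/2}DF_s\|^2$.

We have $\tau(\rho AT_tf)=\langle Du_s,DF_s\rangle$ for every $s\in(0,t)$. Average over $s\in[t/4,t/2]$, apply \eqref{cs} with $\kappa\downarrow0$, and use Proposition \ref{ent}. We obtain
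\begin{equation}\label{var2}
|\tau(\rho\,tAT_tf)|^2\le Ce^{1/\varepsilon}\tau\big(\rho\Var_{T_t}(f)\big)+C\varepsilon\,\tau\big(\rho\Var_{T_{t/2}}(T_{t/2}f^*)\big).
\end{equation}
In particular $\|tAT_tf\|_\infty\le C\|f\|_\infty$ on $L^2\cap\M$. By symmetry, the operators $tAT_t$ are uniformly bounded on $L^1$. So $\mathcal T$ is a bounded analytic semigroup on $L^1$, and Theorem \ref{main}(iii) follows by taking adjoints. The map $\partial_tT_t$ is normal on $\M$. Both sides of \eqref{var2} are therefore continuous along bounded strong-$*$ convergent nets, and \eqref{var2} extends to all $f\in\M$.
\end{proof}

\section{H\"older regularity: Proof of Theorem \ref{main}(i)}

The following lemma is the main step. It says that a solution which almost reaches its upper bound at a state must have been large on average around that state.

\begin{lemma}\label{key}
There are $\varepsilon_0\in(0,1)$ and $R\ge4$, depending only on $K$, $n$ and $C_0$, with the following property. If $b=b^*\in L^2\cap\M$, $\|b\|_\infty\le1$, and $\rho$ is a density with $\tau(\rho\,T_3b)\ge1-\varepsilon_0$, then
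$$\tau\Big(\rho\,W_{R/2}\int_1^2T_sb\,ds\Big)\ge\frac12 .$$
\end{lemma}

\begin{proof}
We use parameters $\eta\in(0,1)$, $R\ge4$, an integer $m\ge1$ and $\varepsilon_0$, which will be chosen in this order. Put
$$f_s=1-T_sb,\qquad u_s=T_s\rho,\qquad w=W_R\rho .$$
Then $0\le f_s\le2$. For $\lambda>0$ let $v_s=\lambda(\lambda+f_s)^{-1}$. This is an invertible element of $\A+\mathbb C1$ with $0\le v_s\le1$.

\smallskip
\textbf{Step 1.} We show that, for every $\lambda>0$,
\begin{equation}\label{cacc}
\int_1^2Q_s\,ds\le C,\qquad\text{where }Q_s=\|v_s^{-1/2}(Dv_s)w^{1/2}\|^2 .
\end{equation}
We omit the index $s$. From $v(\lambda+f)=\lambda$ we get $Dv=-\lambda^{-1}v(Df)v$, and the same formula holds for the time derivative. Therefore
\begin{align*}
\frac d{ds}\tau(wv)&=\lambda^{-1}\big\langle Df,\ (Dv)wv+v(Dw)v+vw\,Dv\big\rangle\\
&=-\langle v^{-1}Dv,(Dv)w\rangle-\langle Dv,Dw\rangle-\langle(Dv)v^{-1},w\,Dv\rangle\\
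&=-2Q-\E(v,w).
\end{align*}
Here the first and third terms are equal because $J$ is an isometry. By \eqref{cut} and $v\le1$, we have $|\E(v,w)|\le CQ^{1/2}\le Q+C$. Thus $Q\le C-\frac d{ds}\tau(wv)$. Since $0\le\tau(wv)\le1$, \eqref{cacc} follows.

\smallskip
\textbf{Step 2.} We choose the level $\lambda$. In terms of $x=f_s/\lambda$ we have $v_s(1-v_s)^2=x^2(1+x)^{-3}$. The sum of these elements over $\lambda\in\{2^{-3},2^{-4},\dots,2^{-m-2}\}$ is at most $4$. Fix one of these $m$ values for which
$$\int_1^2\tau\big(w\,v_s(1-v_s)^2\big)ds\le\frac4m .$$
Define
$$\psi_s=1-(1-v_s)^2,\qquad z_s=m^{1/2}v_s(1-v_s)^2+m^{-1/2}\sum_j(\partial_jv_s)v_s^{-1}(\partial_jv_s).$$
Then $0\le\psi_s\le1$ and $z_s\in(L^1+\M)_+$. The $\partial_j$ are components of $D$, so \eqref{cacc} gives
\begin{equation}\label{small}
\int_1^2\tau(wz_s)\,ds\le Cm^{-1/2}.
\end{equation}
Let $\partial=\sum_ja_j\partial_j$ with real $a_j$ and $\sum_ja_j^2\le1$. Then $\partial\psi_s=Y^*Y'+Y'^*Y$, where $Y=v_s^{1/2}(1-v_s)$ and $Y'=v_s^{-1/2}\partial v_s$. It follows that
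\begin{equation}\label{order}
\pm\,\partial\psi_s\le m^{1/2}|Y|^2+m^{-1/2}|Y'|^2\le z_s .
\end{equation}

\smallskip
\textbf{Step 3.} Fix $s\in[1,2]$ and write $\psi=\psi_{3-s}$ and $z=z_{3-s}$. We claim that $y=W_\eta(\psi-W_{R/2}\psi)$ satisfies
\begin{equation}\label{claim}
\tau(u_sy)\le CR^{-1/2}+CR(R/\eta)^\nu\,\tau(wz).
\end{equation}
By \eqref{path}, \eqref{order} and Lemma \ref{avg}(i),
$$W_\eta(\psi-\sigma_h\psi)\le\int_0^{|h|}W_\eta\sigma_{\gamma(s')}z\,ds'\le C(R/\eta)^\nu|h|e^{|h|/R}\,W_Rz .$$
Integrating against $k_{R/2}$ and using \eqref{mom}, we get $y\le Z$, where $Z=CR(R/\eta)^\nu W_Rz$.

Put $c=R^{-1/2}\le\frac12$. Since $-1\le y\le1$ and inversion reverses the order,
$$y\le2c+y(1+cy)^{-1}\le2c+Z(1+cZ)^{-1}.$$
By Lemma \ref{avg}(iii), the last term has Lipschitz constant at most $2/(cR)=2c$. Theorem \ref{main}(ii) then gives
$$\tau(u_sy)\le Cc+\tau\big(\rho Z(1+cZ)^{-1}\big)\le Cc+\tau(\rho Z).$$
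This is \eqref{claim}, because $\tau(\rho W_Rz)=\tau(wz)$.

\smallskip
\textbf{Step 4.} We keep the notation of Step 3. Since $1-\psi\le f_{3-s}/\lambda$ and $\tau(u_sf_{3-s})=\tau(\rho f_3)\le\varepsilon_0$,
$$1-\tau(u_s\psi)\le2^{m+2}\varepsilon_0 .$$
By Lemma \ref{fisher}(ii),
$$\tau(u_s\psi)-\tau(u_sW_\eta\psi)\le\|u_s-W_\eta u_s\|_1\le C\eta\,I(u_s)^{1/2}.$$
The element $g=W_{R/2}\psi$ has $\Lip(g)\le4/R$. By Lemma \ref{avg}(ii) and Theorem \ref{main}(ii),
$$\tau(u_sW_\eta g)-\tau(\rho g)\le C/R .$$
Add these three inequalities to \eqref{claim} and integrate over $s\in[1,2]$. By Proposition \ref{ent} and \eqref{small},
$$\int_1^2\tau\big(\rho\,W_{R/2}(1-\psi_s)\big)ds\le C\eta+CR^{-1/2}+CR(R/\eta)^\nu m^{-1/2}+2^{m+2}\varepsilon_0 .$$
Choose $\eta$, $R$, $m$ and $\varepsilon_0$ so that the right-hand side is at most $\frac1{32}$. By functional calculus, $f_s\le\lambda+8(1-\psi_s)$. Since $\lambda\le\frac18$, we conclude that $\int_1^2\tau(\rho W_{R/2}f_s)ds\le\frac38$. This proves the lemma.
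\end{proof}

\begin{proposition}\label{split}
There is $\varepsilon_1\in(0,1)$, depending only on $K$, $n$ and $C_0$, such that for every $t>0$ and $b=b^*\in\M$ there is $b'=b'^*\in\M$ with
$$\|T_tb-b'\|_\infty\le(1-\varepsilon_1)\|b\|_\infty,\qquad \Lip(b')\le Ct^{-1/2}\|b\|_\infty .$$
\end{proposition}

\begin{proof}
Replacing $X_j$, $\delta$ and $T_s$ by $cX_j$, $c\delta$ and $T_{c^2s}$ multiplies $\Lip$ by $c$ and leaves $K$, $n$ and $C_0$ unchanged. So we may assume $t=3$ and $\|b\|_\infty\le1$. Put
$$b'=\frac{\varepsilon_0}2\,W_{R/2}\int_1^2T_sb\,ds .$$
Then $\Lip(b')\le C$. The map $b\mapsto T_3b-b'$ is normal, so it suffices to estimate $T_3b-b'$ for self-adjoint contractions $b\in L^2\cap\M$.

Let $\rho$ be a density. If $\tau(\rho T_3b)\ge1-\varepsilon_0$, then $\tau(\rho(T_3b-b'))\le1-\varepsilon_0/4$ by Lemma \ref{key}. Otherwise $\tau(\rho(T_3b-b'))\le1-\varepsilon_0+\varepsilon_0/2$. The same applies to $-b$, and we may take $\varepsilon_1=\varepsilon_0/4$.
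\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(i)}]
We may assume $f=f^*$. Define
$$\omega(r,f)=\inf\big\{\|b\|_\infty+r\Lip(g):\ f=b+g,\ b=b^*,\ g=g^*\big\}.$$
Then $\omega(r,f)\le\|f\|_\infty$, and $\|\sigma_hf-f\|_\infty\le2\omega(r,f)$ for $|h|\le r$. Given $f=b+g$, take $b'$ from Proposition \ref{split} and write
$$T_tf=\big[(T_tb-b')+(T_tg-g)\big]+\big[b'+g\big].$$
By Theorem \ref{main}(ii), for $0<q<1$,
$$\omega(q\sqrt t,T_tf)\le(1-\varepsilon_1+Cq)\|b\|_\infty+C\sqrt t\Lip(g).$$
Put $\mu=1-\varepsilon_1/2$. For a small enough $q\le\frac12$, which we now fix, this gives
\begin{equation}\label{iter}
\omega(q\sqrt t,T_tf)\le\mu\,\omega(q^{-1}\sqrt t,f).
\end{equation}

Let $k\ge1$ and $t_j=q^{4j}t/2$ for $0\le j<k$. Then $\sum_jt_j\le t$ and $q\sqrt{t_j}=q^{-1}\sqrt{t_{j+1}}$. Start from $T_{t-\sum t_j}f$ and apply \eqref{iter} with $t_0,\dots,t_{k-1}$ in turn. We obtain
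$$\omega\big(q^{2k-1}\sqrt{t/2},\,T_tf\big)\le\mu^k\|f\|_\infty .$$
This proves (i) with $\alpha_0=\min\{\frac14,\ \log\mu/\log q^2\}$.
\end{proof}

\section{The proof of Theorem \ref{camp}}

Put $r(t)=\sqrt t$ if $\mathcal S=\mathcal T$ and $r(t)=t$ if $\mathcal S=\mathcal P$. In both cases $t^\beta=r(t)^\alpha$.

\begin{lemma}\label{jb}
For $f\in\M$, $t>0$ and $0<\alpha'<1$,
$$[S_tf]_{\alpha_0}\le Cr(t)^{-\alpha_0}\|f\|_\infty,\qquad \|t\,\partial_tS_tf\|_\infty\le C\|f\|_\infty,\qquad \|f-S_tf\|_\infty\lesssim_{\alpha'}r(t)^{\alpha'}[f]_{\alpha'} .$$
\end{lemma}

\begin{proof}
We first note that
\begin{equation}\label{smooth}
\|f-W_rf\|_\infty\le Cr^{\alpha'}[f]_{\alpha'},\qquad \Lip(W_rf)\le Cr^{\alpha'-1}[f]_{\alpha'} .
\end{equation}
The first bound follows from \eqref{mom}. For the second, write
$$\sigma_hW_rf-W_rf=\int_G\big(k_r(h^{-1}h')-k_r(h')\big)(\sigma_{h'}f-f)\,dh' .$$
This gives the required estimate for $|h|\le r$, and a longer geodesic can be cut into short pieces.

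For $\mathcal T$, the lemma now follows from Theorem \ref{main} and from \eqref{smooth} with $r=\sqrt t$. For $\mathcal P$, integrate by means of \eqref{sub}. Here $\int\phi_t(s)s^a\,ds$ is a finite multiple of $t^{2a}$ for $a<\frac12$, and $\int|t\,\partial_t\phi_t(s)|\,ds\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{camp}]
Since $[f^*]_\alpha=[f]_\alpha$, it suffices to treat the column seminorms. We compare all the quantities with
$$a(f)=\sup_{t>0}t^{-\beta}\|f-S_tf\|_\infty .$$

\textbf{Step 1.} We show that $a(f)\simeq_\alpha[f]_\alpha$. One inequality is in Lemma \ref{jb}. For the other, choose $t$ with $r(t)=|h|$ and write
\begin{equation}\label{tele}
S_tf=\sum_{0\le j<k}S_{2^jt}(f-S_{2^jt}f)+S_{2^kt}f .
\end{equation}
Apply $\sigma_h-\mathrm{id}$, use Lemma \ref{jb} and let $k\to\infty$. Since $\alpha<\alpha_0$,
$$\|\sigma_hf-f\|_\infty\le2|h|^\alpha a(f)+Ca(f)\sum_{j\ge0}|h|^{\alpha_0}r(2^jt)^{\alpha-\alpha_0}\lesssim_\alpha|h|^\alpha a(f).$$

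\textbf{Step 2.} We treat $\dot{\mathcal L}^c_\beta$ and $\dot\Lambda_\beta$; compare \cite{HJ,HJL}. Summing over the scales $2^{-j}t$ gives
\begin{equation}\label{dy}
a(f)\lesssim_\alpha\sup_{t>0}t^{-\beta}\|S_tf-S_{2t}f\|_\infty .
\end{equation}
By the Kadison--Schwarz inequality, this supremum is at most $\|f\|_{\dot{\mathcal L}^c_\beta(\mathcal S)}$, which is at most $a(f)$. Integration in $t$ gives $a(f)\le\beta^{-1}\|f\|_{\dot\Lambda_\beta(\mathcal S)}$. Applying the generator of $\mathcal S$ to \eqref{tele} gives
$$\|\partial_tS_tf\|_\infty\le Ca(f)\sum_{j\ge0}(2^jt)^{\beta-1}\le Ct^{\beta-1}a(f).$$

\textbf{Step 3.} We show that $\|f\|_{\dot\ell^c_\beta(\mathcal S)}\lesssim_\alpha[f]_\alpha$. The map $x\mapsto\|\Var_{S_t}(x)\|_\infty^{1/2}$ is a seminorm \cite{JM}, and it is bounded by $\|x\|_\infty$. Fix $\alpha'\in(2\alpha,1)$ and put $r=r(t)$. Since $[\,|x|^2]_{\alpha'}\le2\|x\|_\infty[x]_{\alpha'}$, Lemma \ref{jb} gives
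\begin{align*}
\|\Var_{S_t}(x)\|_\infty&\le\big\|S_t|x|^2-|x|^2\big\|_\infty+2\|x\|_\infty\|S_tx-x\|_\infty\\
&\lesssim_\alpha r^{\alpha'}\|x\|_\infty^{2-\alpha'}\Lip(x)^{\alpha'} .
\end{align*}
Write $f=(f-W_rf)+\sum_{0\le j<k}g_j+W_{2^kr}f$, where $g_j=W_{2^jr}f-W_{2^{j+1}r}f$. By \eqref{smooth}, the first term has norm at most $Cr^\alpha[f]_\alpha$, and
$$\|\Var_{S_t}(g_j)\|_\infty^{1/2}\lesssim_\alpha2^{j(\alpha-\alpha'/2)}r^\alpha[f]_\alpha .$$
These bounds are summable. The variance of $W_{2^kr}f$ tends to $0$ by Lemma \ref{avg}(ii), and the claim follows.

\smallskip
\textbf{Step 4.} It remains to show that $a(f)\lesssim_\alpha\|f\|_{\dot\ell^c_\beta(\mathcal S)}$. For $\mathcal P$ we use $\phi_{2t}\le2\phi_t$ and the Kadison--Schwarz inequality:
$$|P_{2t}f-P_tf|^2\le2\int_0^\infty\phi_t(s)\,|T_sf-P_tf|^2ds\le2\Var_{P_t}(f).$$
Then \eqref{dy} applies.

For $\mathcal T$, let $t_0>0$ and put
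$$B=\sup_{t>0}\,(t+t_0)^{-\beta}\|t\,\partial_tT_tf\|_\infty .$$
This is finite by Theorem \ref{main}(iii). Integrating the derivative from $t/2$ to $t/2+s$ shows that $a(T_{t/2}f)\le\beta^{-1}(1+2t_0/t)^\beta B$. By Steps 1 and 3,
$$\|\Var_{T_{t/2}}(T_{t/2}f^*)\|_\infty^{1/2}\lesssim_\alpha t^\beta a(T_{t/2}f)\lesssim_\alpha(t+t_0)^\beta B .$$
Now \eqref{var} gives
$$B^2\lesssim_\alpha e^{1/\varepsilon}\|f\|_{\dot\ell^c_\beta(\mathcal T)}^2+\varepsilon B^2 .$$
Choose $\varepsilon$ small enough to absorb the last term, and let $t_0\to0$. We obtain $\|f\|_{\dot\Lambda_\beta(\mathcal T)}\lesssim_\alpha\|f\|_{\dot\ell^c_\beta(\mathcal T)}$, and Step 2 completes the proof.
\end{proof}

\section{Lindblad generators with measurable coefficients}

In this section we give noncommutative examples of Definition \ref{def}.

\subsection{Quantum Euclidean spaces and quantum tori}

Let $\Xi$ be $\mathbb R^d$ or $\mathbb Z^d$, and let $G=\mathbb R^d$ or $\mathbb T^d$ be its dual group. We normalize the Haar measures so that Plancherel's identity holds. Let $\theta$ be a real antisymmetric matrix. The algebra $\M=\mathbb R^d_\theta$ or $\mathbb T^d_\theta$ is generated by the Weyl unitaries $U(\xi)$, $\xi\in\Xi$, and carries the dual action:
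$$U(\xi)U(\xi')=e^{i\langle\xi,\theta\xi'\rangle}U(\xi')U(\xi),\qquad \sigma_hU(\xi)=e^{i\langle h,\xi\rangle}U(\xi);$$
see \cite{GJP,XXY}. In particular $U(\xi)^*xU(\xi)=\sigma_{\theta\xi}x$, where $\theta\xi$ is viewed as an element of $G$.

Let $\chi=\int\widehat\chi(\xi)U(\xi)\,d\xi$ be self-adjoint, with $\widehat\chi\in L^1\cap L^2$, and put $\chi_y=\sigma_y\chi$. For an arbitrary measurable function $c:G\to[0,1]$, consider
\begin{equation}\label{lind}
Ax=-\sum_{j=1}^d\partial_j^2x+\int_Gc(y)\,[\chi_y,[\chi_y,x]]\,dy .
\end{equation}
Since $\int\chi_y^2\,dy=\|\widehat\chi\|_2^2\,1$, the second term is a bounded symmetric Lindblad generator. Hence $e^{-tA}$ is a symmetric quantum Markov semigroup, and \eqref{lower} holds with
$$\delta x=\big(i\,c(y)^{1/2}[\chi_y,x]\big)_{y\in G}\in L^2(G;L^2(\M)).$$
By Plancherel's identity in $y$,
$$\int_Gc(y)\,|[\chi_y,x]|^2dy\le\int_\Xi|\widehat\chi(\xi)|^2\,|[U(\xi),x]|^2d\xi=\int_\Xi|\widehat\chi(\xi)|^2\,|x-\sigma_{\theta\xi}x|^2d\xi .$$
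So \eqref{upper} holds with
$$K=\int_\Xi|\theta\xi|^2\,|\widehat\chi(\xi)|^2d\xi ,$$
provided this is finite. A sum of several such terms is treated in the same way.

Theorems \ref{main} and \ref{camp} therefore hold for \eqref{lind}, with constants depending only on $d$ and $K$. The constants do not involve the norm of the Lindblad term, so they cannot be obtained by treating it as a bounded perturbation. For instance, on $\mathbb R^d_\theta$ the substitution $(\theta,\widehat\chi)\to(\hbar\theta,\widehat\chi/\hbar)$ leaves $K$ unchanged. As $\hbar\to0$ the commutators formally become Poisson brackets, and \eqref{lind} becomes a divergence form operator whose coefficients may oscillate at any scale.

\begin{corollary}\label{ell}
Let $e^{-tA}$ be uniformly elliptic on $\mathbb T^d_\theta$, with normalized trace. Let $p\ge1$, $p>d/2$ and $0<\alpha<\min\{\alpha_0,2-d/p\}$. For $y\in L^p$, the solution of $x+Ax=y$ belongs to $\M$, and $\|x\|_\infty+[x]_\alpha\le C'\|y\|_p$ with $C'$ depending only on $d$, $K$, $p$ and $\alpha$.
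\end{corollary}

\begin{proof}
The Fourier coefficients of $u$ are bounded by $\|u\|_1$. Hence $\|u\|_2^2\le CN^d\|u\|_1^2+N^{-2}\E(u)$ for all $N\ge1$. Nash's differential inequality \cite{Na} then gives $\|T_t\|_{L^1\to L^2}\le Ct^{-d/4}$ for $t\le1$. By duality and interpolation, $\|T_t\|_{L^p\to\M}\le C\min\{t,1\}^{-d/2p}$. Theorem \ref{main}(i) now yields
$$\|T_ty\|_\infty+[T_ty]_\alpha\le C\min\{t,1\}^{-\alpha/2-d/2p}\|y\|_p .$$
Integrate this against $e^{-t}dt$.
\end{proof}

\subsection{Matrix algebras}

Let $\pi$ be a unitary representation of a compact connected Lie group $G$ on $\mathbb C^N$, and let $\sigma_h=\operatorname{Ad}\pi(h)$ on $\M=M_N$. Let $\mu$ be a finite symmetric measure on $G$. Take finitely many orthonormal functions $e_k\in L^2(\mu)$ with $e_k(h^{-1})=\overline{e_k(h)}$, and put $\chi_k=\int e_k(h)\pi(h)\,d\mu(h)$. These matrices are self-adjoint, and Bessel's inequality gives
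$$\sum_k|[\chi_k,x]|^2\le\int_G|x-\sigma_hx|^2d\mu(h).$$
For any $c_k\in[0,1]$, the operator $A=-\sum_j\partial_j^2+\sum_kc_k[\chi_k,[\chi_k,\cdot\,]]$ therefore defines a uniformly elliptic semigroup with $K=\int|h|^2d\mu(h)$. The constants in Theorems \ref{main} and \ref{camp} are then independent of $\pi$ and of $N$.

\end{document}
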